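\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\Csmin[1]{C^*_{\min}(#1)}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Co-universality without covariance]
{Co-universal $C^*$-algebras without covariance relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which representations of a product system over
a left cancellative small category map onto its co-universal
$C^*$-algebra. We assume no covariance relation, no alignment
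condition and no injectivity of the left actions, and the criterion
applies with or without a gauge coaction. For $P$-graphs it follows
that Nica covariance can be replaced, in the theorem of Brownlowe,
Sims and Vittadello, by orthogonality of paths with no common
extension. We then ask when the Toeplitz relations alone suffice. For
a $2$-graph this happens if and only if the graph is locally convex.
For $3$-graphs with four vertices and finitely many edges the
question is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Katsura characterised the Cuntz-Pimsner algebra of a correspondence
as the smallest $C^*$-algebra generated by an injective
representation with a gauge action \cite[Proposition~7.14]{Kat}.
Carlsen, Larsen, Sims and Vittadello carried this idea over to
product systems \cite{CLSV}, and Brownlowe, Sims and Vittadello used
it to define the $C^*$-algebra of a $P$-graph. Their theorem
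\cite[Theorem~5.3]{BSV} concerns a finitely aligned $P$-graph
$\Lambda$ over a quasi-lattice ordered group. It produces an algebra
$\Csmin\Lambda$ which is a quotient of $C^*(t)$ for every
gauge-compatible representation $t$ by nonzero partial isometries
satisfying the Nica covariance relation
\begin{equation}\tag{T4}
t_\mu t_\mu^*t_\nu t_\nu^*
 =\sum_{\lambda\in\operatorname{MCE}(\mu,\nu)}t_\lambda t_\lambda^*,
\end{equation}
in which the sum runs over minimal common extensions.

Since then the hypotheses on the semigroup have been weakened
considerably. Weakly quasi-lattice ordered groups are treated in
\cite{Hub,HKLQ}, and compactly aligned product systems in
\cite{DK,DKKLL}. Sehnem proved that for every product system over a
submonoid of a group, the reduced version of her covariance algebra
\cite{Seh1} is co-universal for the injective gauge-compatible
representations which satisfy the relations of the Fock
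representation on the fixed-point algebra \cite[Section~6]{Seh2}.
Related results for categories appear in \cite{BBD,Sta}.

Katsura's theorem involves no covariance relation, but some relation
is needed in general: the regular representation of the free group on
two generators restricts to a gauge-compatible representation of the
free monoid, and there is no canonical map from its $C^*$-algebra to
$\mathcal O_2$. The two results closest to ours ask how much is
needed. When all the left actions are injective, Sehnem showed that
it is enough for a representation to annihilate the words of trivial
degree whose constructible right ideal is empty
\cite[Section~6]{Seh2}. Kakariadis \cite{Kak}, again for submonoids
of groups, describes the injective gauge-compatible representations
which descend to injective Fock-covariant ones, and shows that
co-universality extends to them. He also records a suggestion of Laca
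and Sehnem for semigroups, that one should test whether imposing the
Fock relations leaves a nonzero quotient.

In this paper we show that the whole obstruction lies in certain
products $t(x)^*t(\xi)$ of two generators, which we call
\emph{defects}. Our main result, Theorem~\ref{thm:main}, applies to
any product system $X$ over any left cancellative small category. It
gives a necessary and sufficient condition for an arbitrary
representation to map onto an algebra $\Csmin X$, which agrees with
the algebras of \cite{BSV,Seh2} where those are defined. For a
gauge-compatible representation, the condition is that the closed
left ideal generated by the defects contains no nonzero coefficient.
For a $P$-graph, finitely aligned or not, the relation
\begin{equation}\label{eq:orth}
t_\mu^*t_\nu=0\quad\text{whenever }\mu\Lambda\cap\nu\Lambda=\emptyset
\end{equation}
can therefore take the place of (T4). We also identify exactly which
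degree functors on a category have this property
(Corollary~\ref{cor:category}).

One would most like to have Katsura's statement unchanged, with the
Toeplitz relations and nothing else. Our criterion is explicit enough
to test this. The statement holds for all product systems over $P$ if
and only if the principal right ideals of $P$ are totally ordered
(Proposition~\ref{prop:monoids}). It holds for every locally convex
$k$-graph, and for a $2$-graph local convexity is also necessary
(Theorem~\ref{thm:rank2}). In rank three local convexity is not
necessary, and no computable condition can replace it: we build from
a finitely presented group a finite $3$-graph which has a
co-universal Toeplitz family exactly when the group is trivial
(Theorem~\ref{thm:rank3}).

The vectors on which we test representations in
Section~\ref{sec:decide} are adapted from the submodules of Fock
space with which Sehnem defines strong covariance \cite{Seh1}. What
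we add is that, modulo the left ideal generated by the defects,
\emph{every} representation acts on these vectors as the Fock
representation does. No analysis of a fixed-point algebra is needed.

\section{Preliminaries}

Throughout, $\Lambda$ is a small category in which
$\lambda\mu=\lambda\nu$ implies $\mu=\nu$. Its identity morphisms are
called vertices, and $\mu\nu$ is defined when $s(\mu)=r(\nu)$. We
write $\mu\perp\nu$ if $\mu\Lambda\cap\nu\Lambda=\emptyset$. A
\emph{right ideal} is a subset $R$ with $R\Lambda\subset R$.

\begin{dfn}
A \emph{product system} $X$ over $\Lambda$ consists of a
$C^*$-algebra $A_v=X_v$ for each vertex $v$, a nondegenerate
$A_{r(\lambda)}$--$A_{s(\lambda)}$ correspondence $X_\lambda$ for
each $\lambda$, and an associative multiplication which extends the
module actions and induces isomorphisms of correspondences
$X_\mu\otimes X_\nu\cong X_{\mu\nu}$. Products over non-composable
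pairs are zero. Elements of the fibres $X_\lambda$ are called
\emph{homogeneous}, and $A:=\bigoplus_vA_v$.

A \emph{representation} $t$ of $X$ is a family of linear maps from
the fibres into a $C^*$-algebra such that $t(x)t(y)=t(xy)$ for all
homogeneous $x,y$, and $t(x)^*t(y)=t(\ip xy)$ for $x,y$ in the same
fibre. It is \emph{injective} if it is injective on each $A_v$. We
write $C^*(t)$ for the algebra it generates, and say that $t$
\emph{maps onto} $t'$ if there is a homomorphism $C^*(t)\to C^*(t')$
taking each $t(x)$ to $t'(x)$.
\end{dfn}

For monoids these are the Toeplitz representations of Fowler
\cite{Fow}. The Fock representation $T$ acts on the Hilbert
$A$-module $\bigoplus_\lambda X_\lambda$ by $T(x)\xi=x\xi$. For
$x\in X_\mu$, the adjoint $T(x)^*$ vanishes on $X_\lambda$ unless
$\lambda\in\mu\Lambda$, and $T(x)^*(yz)=\ip xyz$ for $y\in X_\mu$. So
if $\xi\in X_\lambda$ and $\lambda\in\mu\Lambda$, then
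\begin{equation}\label{eq:adjoint}
(T(x)^*\xi)\eta=T(x)^*(\xi\eta)\qquad\text{and}\qquad
t(x)^*t(\xi)=t(T(x)^*\xi)
\end{equation}
for every homogeneous $\eta$ and every representation $t$. A
\emph{word} $w$ is a formal product of homogeneous elements and their
adjoints, and $w(t)$ is its value in $t$.

If every fibre is $\CC$, with the usual multiplication, then the
representations are the families $\{t_\lambda\}$ satisfying relations
(T1)--(T3) of \cite{BSV}: the $t_v$ are mutually orthogonal
projections, $t_\mu t_\nu=t_{\mu\nu}$, and
$t_\mu^*t_\mu=t_{s(\mu)}$. We call these \emph{$\Lambda$-families}.

Let $d$ be a functor from $\Lambda$ to a discrete group $G$, and let
$U_g$ denote the generators of $C^*(G)$. Each word then has a degree
in $G$. A representation $t$ is \emph{gauge-compatible} if there is a
homomorphism $C^*(t)\to C^*(t)\otimes C^*(G)$ taking $t(x)$ to
$t(x)\otimes U_{d(\lambda)}$ for $x\in X_\lambda$. Such a
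homomorphism is a coaction. It gives a conditional expectation
$\Phi_t$ onto the fixed-point algebra, which fixes the words of
trivial degree and annihilates the others. We call $t$ \emph{normal}
if $\Phi_t$ is faithful. Conversely, if $C^*(t)$ has a faithful
expectation acting in this way on words, then it is the reduced
algebra of a Fell bundle, and so $t$ is gauge-compatible and normal
\cite[Theorem~3.3 and Proposition~3.7]{Exel}, \cite{Qui}. For any
$t$, the representation $x\mapsto t(x)\otimes U_{d(\lambda)}$ is
gauge-compatible; we denote it by $t\otimes U$.

If $L$ is a closed left ideal of a $C^*$-algebra and $b\notin L$ is
positive, then some state vanishes on $L$ and not on $b$
\cite[Theorem~2.9.5]{Dix}.

\section{Right ideals and defects}\label{sec:decide}

Fix a product system $X$ over $\Lambda$. The letter $F$ always
denotes a finite set of right ideals, and these sets are directed by
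inclusion.

\begin{dfn}
A vector $\xi\in X_\lambda$ \emph{avoids} a right ideal $R$ if
$\xi X_\kappa=0$ whenever $\lambda\kappa\in R$. It \emph{decides} $R$
if either $\lambda\in R$ or $\xi$ avoids $R$. We write $X_F$ for the
set of homogeneous vectors which decide every member of $F$.
\end{dfn}

\begin{lemma}\label{lem:decide}
Fix $F$.
\begin{enumerate}
\item If $\xi$ avoids, or decides, $R$, then so does $\xi\eta$ for
every homogeneous $\eta$.
\item For each nonzero positive $a\in A_v$ there is a unit vector
$\xi\in X_F$, in a fibre with range $v$, such that
$\ip\xi{a\xi}\ge\frac12\|a\|\ip\xi\xi$.
\item For each homogeneous $x$ there exists $F'$ such that $T(x)$ and
$T(x)^*$ both map $X_{F'}$ into $X_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement~(1) follows from associativity.

(2) If $0\ne\zeta\in X_\lambda$ does not decide $R$, then there
exists $\eta\in X_\kappa$ with $\lambda\kappa\in R$ and
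$\zeta\eta\ne0$, and $\zeta\eta$ decides $R$. Start with
$b=(a-\frac12\|a\|)_+$ and treat the members of $F$ in turn. By~(1)
we obtain a nonzero element of $X_F$ equal to $b$ or to some $b\eta$.
Since $bab\ge\frac12\|a\|b^2$, its normalisation is as required.

(3) Let $x\in X_\mu$, and let $F'$ consist of the right ideals
$\mu R$ and $\mu^{-1}R=\{\lambda:\mu\lambda\in R\}$ for $R\in F$. If
$\xi$ decides $\mu^{-1}R$ then $x\xi$ decides $R$. Suppose that
$\xi\in X_\lambda$ decides $\mu R$ and $T(x)^*\xi\ne0$, so that
$\lambda=\mu\lambda'$. If $\lambda\in\mu R$ then $\lambda'\in R$ by
left cancellation. Otherwise $\xi$ avoids $\mu R$, and $T(x)^*\xi$
avoids $R$ by~\eqref{eq:adjoint}.
\end{proof}

\begin{dfn}
A \emph{defect} of a representation $t$ is an element $t(x)^*t(\xi)$
in which $x\in X_\mu$ and $\xi$ avoids $\mu\Lambda$. We write $L_t$
for the closed left ideal of $C^*(t)$ generated by the defects.
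\end{dfn}

By Lemma~\ref{lem:decide}(1), if $D$ is a defect then so is each
$Dt(\eta)$. The defects of $T$ are zero: if $\xi$ avoids
$\mu\Lambda$, then no nonzero $\xi\eta$ lies over $\mu\Lambda$.

\begin{lemma}\label{lem:key}
For each word $w$ there exists $F$ such that
\[
w(t)t(\xi)-t(w(T)\xi)\in L_t
\]
for every representation $t$ and every $\xi\in X_F$.
\end{lemma}
\begin{proof}
For $w=x$ the difference is zero. For $w=x^*$ with $x\in X_\mu$, take
$F=\{\mu\Lambda\}$. If $\xi$ lies over $\mu\Lambda$, the difference
is zero by~\eqref{eq:adjoint}. If not, then $T(x)^*\xi=0$ and
$t(x)^*t(\xi)$ is a defect.

Now let $w=w_1w_2$ where $w_2$ has length one, and suppose that $F_1$
works for $w_1$. By Lemma~\ref{lem:decide}(3) there is an $F$ which
works for $w_2$ and satisfies $w_2(T)X_F\subset X_{F_1}$. For
$\xi\in X_F$ we then have, modulo the left ideal $L_t$,
\[
w_1(t)w_2(t)t(\xi)\equiv w_1(t)t(w_2(T)\xi)\equiv t(w(T)\xi).\qedhere
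\]
\end{proof}

\section{The co-universal algebra of a product system}

\begin{dfn}
We say that $x\in X_\mu$ is \emph{apart from} $y\in X_\nu$ if
$xX_\lambda=0$ whenever $\mu\lambda=\nu\lambda$. A positive
functional $\phi$ on $C^*(t)$ is \emph{wandering} if
$\phi(t(x)^*t(y))=0$ whenever $x$ is apart from $y$, and
$\phi(D^*D)=0$ for every defect $D$.

A functor $d$ from $\Lambda$ to a group is \emph{separating} for $X$
if, whenever $\mu,\nu$ have the same source $v$ and the same degree
and $0\ne a\in A_v$, there exists $\lambda\in v\Lambda$ such that
$aX_\lambda\ne0$ and either $\mu\lambda=\nu\lambda$ or
$\mu\lambda\perp\nu\lambda$.
\end{dfn}

If $\Lambda$ is also right cancellative, then nonzero vectors are
apart exactly when they lie in different fibres. The inclusion of a
submonoid in a group is separating for every $X$, as is the degree
functor of a $P$-graph: take $\lambda=v$. For the trivial group,
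being separating is an aperiodicity condition, and every
representation is gauge-compatible.

\begin{theorem}\label{thm:main}
Let $X$ be a product system over a left cancellative small category
$\Lambda$. There is a $C^*$-algebra $\Csmin X$, generated by an
injective representation $S$ whose defects are zero, with the
following properties.
\begin{enumerate}
\item A representation $t$ maps onto $S$ if and only if, for each
vertex $v$ and each nonzero positive $a\in A_v$, there is a wandering
functional $\phi$ on $C^*(t)$ with $\phi(t(a))>0$.
\item For every functor $d$ from $\Lambda$ to a group, $S$ is
gauge-compatible and normal.
\item If $d$ is separating and $t$ is gauge-compatible, then $t$ maps
onto $S$ if and only if
\begin{equation}\tag{O}\label{eq:O}
t(a)\notin L_t\quad\text{for each $v$ and each nonzero positive }
a\in A_v.
\end{equation}
In particular, $S$ is co-universal for the injective
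gauge-compatible representations whose defects are zero.
\end{enumerate}
The homomorphism $\psi_t:C^*(t)\to\Csmin X$ in~\textup{(3)} is
injective if and only if $t$ is normal and every nonzero ideal of
$C^*(t)$ generated by fixed points meets $t(A)$ nontrivially.
\end{theorem}

We begin by constructing the algebra. For $b\in C^*(T)$ let
\[
|b|_F=\sup\{\|b\xi\|:\xi\in X_F,\ \|\xi\|\le1\},\qquad
|b|_\infty=\lim_F|b|_F=\inf_F|b|_F.
\]
Then $|\cdot|_\infty$ is a seminorm dominated by the norm, and its
kernel $J$ is a closed left ideal. By Lemma~\ref{lem:decide}(3), $J$
is invariant under right multiplication by each $T(x)$ and $T(x)^*$,
so it is a two-sided ideal. Let $\Csmin X=C^*(T)/J$, and let $S$ be
the image of $T$. Its defects are zero because those of $T$ are.

\begin{lemma}\label{lem:Swandering}
For each nonzero positive $a\in A_v$ there is a wandering functional
$\phi$ on $\Csmin X$ with $\phi(S(a))>0$. In particular $S$ is
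injective.
\end{lemma}
\begin{proof}
For each $F$ choose $\xi_F$ as in Lemma~\ref{lem:decide}(2), and a
state $\rho_F$ of $A$ with $\rho_F(\ip{\xi_F}{\xi_F})=1$. Put
$\phi_F(b)=\rho_F(\ip{\xi_F}{b\xi_F})$ for $b\in C^*(T)$. Then
$\phi_F$ is positive, $|\phi_F(b)|\le|b|_F$, and
$\phi_F(T(a))\ge\|a\|/2$. If $x$ is apart from $y$, then $x\xi_F$ and
$y\xi_F$ lie in different fibres or one of them is zero, so
$\phi_F(T(x)^*T(y))=0$. Any weak$^*$ cluster point of $(\phi_F)$
vanishes on $J$ and descends to the required functional.
\end{proof}

\begin{lemma}\label{lem:moments}
For each word $w$ there exists $F$ such that
\[
\phi\big(t(\xi)^*w(t)t(\xi)\big)=\phi\big(t(\ip\xi{w(T)\xi})\big)
\]
for every representation $t$, every wandering $\phi$ and every
$\xi\in X_F$.
\end{lemma}
\begin{proof}
Composing the maps $\lambda\mapsto\mu\lambda$ and their inverses as
prescribed by $w$ gives a partial map $\hat w$ of $\Lambda$. We have
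$w(T)X_\lambda\subset X_{\hat w(\lambda)}$, and $w(T)X_\lambda=0$ if
$\hat w(\lambda)$ is undefined. If $\hat w(\lambda)$ is defined then
$\hat w(\lambda\kappa)=\hat w(\lambda)\kappa$, so the fixed points of
$\hat w$ form a right ideal $R$. Let $F$ be the set from
Lemma~\ref{lem:key} with $R$ adjoined.

Fix $\xi\in X_F\cap X_\lambda$. By the Cauchy-Schwarz inequality
$\phi$ vanishes on $L_t$, so the left-hand side is
$\phi(t(\xi)^*t(w(T)\xi))$. This equals the right-hand side if
$\hat w(\lambda)$ is undefined or equal to $\lambda$. Otherwise $\xi$
avoids $R$. Then $\lambda\kappa=\hat w(\lambda)\kappa$ implies
$\lambda\kappa\in R$ and hence $\xi X_\kappa=0$. So $\xi$ is apart
from $w(T)\xi$, and both sides are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $t$ maps onto $S$, pull back the functionals of
Lemma~\ref{lem:Swandering}. Conversely, suppose that the functionals
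exist. Let $c$ be a linear combination of words. By
Lemma~\ref{lem:moments} applied to the words of $c^*c$, there exists
$F$ such that
\begin{equation}\label{eq:estimate}
\phi\big(t(\ip{c(T)\xi}{c(T)\xi})\big)
 \le\|c(t)\|^2\,\phi\big(t(\ip\xi\xi)\big)
\end{equation}
for all wandering $\phi$ and all $\xi\in X_F$. Let $\xi\in X_F$ have
norm at most $1$, put $a=\ip{c(T)\xi}{c(T)\xi}$, and suppose that
$\|a\|>\theta>\|c(t)\|^2$. Then $b=(a-\theta)_+$ is nonzero, so
$\phi(t(b^2))>0$ for some wandering $\phi$. Applying
\eqref{eq:estimate} to $\xi b\in X_F$ gives
\[
\theta\,\phi(t(b^2))\le\phi(t(bab))\le\|c(t)\|^2\phi(t(b^2)),
\]
a contradiction. Thus $|c(T)|_\infty\le\|c(t)\|$. By continuity,
$|b_2|_\infty\le\|b_1\|$ for every $(b_1,b_2)\in C^*(t\oplus T)$. So
the kernel of the surjection $C^*(t\oplus T)\to C^*(t)$ is contained
in the kernel of $C^*(t\oplus T)\to\Csmin X$, and $t$ maps onto $S$.

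(2) Decompose the Fock module according to degree, and let $\Phi(b)$
be the block-diagonal part of $b\in C^*(T)$. This is a contraction
which fixes words of trivial degree and annihilates the others, so it
is a conditional expectation on $C^*(T)$. For homogeneous $\xi$ we
have $\ip{b\xi}{b\xi}=\ip\xi{\Phi(b^*b)\xi}$, whence
$|b|_\infty=|\Phi(b^*b)^{1/2}|_\infty$. Thus $b\in J$ if and only if
$\Phi(b^*b)\in J$. So $\Phi$ descends to a faithful conditional
expectation on $\Csmin X$, which proves~(2).

(3) A homomorphism taking $t$ to $S$ annihilates $L_t$, and $S$ is
injective, so \eqref{eq:O} is necessary. Suppose that \eqref{eq:O}
holds, and fix a nonzero positive $a\in A_v$. For each $F$ choose
$\xi_F$ as in Lemma~\ref{lem:decide}(2). By \eqref{eq:O} there is a
positive functional $\rho_F$ which vanishes on $L_t$ and has
$\rho_F(t(\ip{\xi_F}{\xi_F}))=1$. Put
\[
\phi_F(b)=\rho_F\big(\Phi_t(t(\xi_F)^*\,b\,t(\xi_F))\big).
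\]
This is positive, has norm at most $1$, and satisfies
$\phi_F(t(a))\ge\|a\|/2$. If $D$ is a defect then so is
$D'=Dt(\xi_F)$, and $D'^*D'$ is a fixed point in $L_t$. Hence
$\phi_F(D^*D)=0$.

Let $x\in X_\mu$ be apart from $y\in X_\nu$. We claim that
$\phi_F(t(x)^*t(y))=0$ for large $F$. This is clear unless
$s(\mu)=s(\nu)=v$ and $d(\mu)=d(\nu)$. In that case suppose that $F$
contains the right ideal
\[
R=\{\lambda\in v\Lambda:\mu\lambda=\nu\lambda\text{ or }
\mu\lambda\perp\nu\lambda\},
\]
and let $\xi_F\in X_\lambda$. The separating condition, applied to
$\mu\lambda$, $\nu\lambda$ and $\ip{\xi_F}{\xi_F}$, shows that
$\xi_F$ does not avoid $R$. So $\lambda\in R$. If
$\mu\lambda=\nu\lambda$ then $x\xi_F=0$. If
$\mu\lambda\perp\nu\lambda$ then $t(x\xi_F)^*t(y\xi_F)$ is a defect
of trivial degree. This proves the claim. Every weak$^*$ cluster
point of $(\phi_F)$ is therefore wandering, and (1) applies.

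For the last assertion, suppose first that the two conditions hold
and that $\psi_t(b)=0$. Then $\Phi_t(b^*b)\in\ker\psi_t$, and
$\ker\psi_t\cap t(A)=0$. So $\Phi_t(b^*b)=0$, and $b=0$ by normality.
For the converse we must check the two conditions for $S$. Normality
is~(2). Let $I$ be an ideal generated by fixed points with
$I\cap S(A)=0$. The coaction descends to $\Csmin X/I$, so the image
of $S$ there is injective and gauge-compatible and has zero defects.
By~(3) the quotient map has a left inverse, so $I=0$.
\end{proof}

\begin{rmk}
The representation $S$ belongs to the classes for which
co-universality is proved in \cite{BSV} and \cite{Seh2}, since it is
an injective gauge-compatible quotient of $T$. Every member of those
classes has zero defects: (T4) implies~\eqref{eq:orth}, and in the
setting of \cite{Seh2} each $D^*D$ is a fixed point which vanishes in
$T$. So $\Csmin X$ coincides with the algebras of those papers.
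\end{rmk}

\section{The $C^*$-algebra of a $P$-graph}

When all fibres are $\CC$ we write $\Csmin\Lambda$ for $\Csmin X$.
The defects of a $\Lambda$-family are the scalar multiples of the
$t_\mu^*t_\nu$ with $\mu\perp\nu$.

\begin{cor}\label{cor:category}
Let $\Lambda$ be a left cancellative small category, and let $d$ be a
functor from $\Lambda$ to a group.
\begin{enumerate}
\item A $\Lambda$-family $t$ fails \eqref{eq:O} if and only if there
are a vertex $v$, an $\varepsilon>0$ and $n\ge0$ pairs
$\mu_i\perp\nu_i$ with $s(\nu_i)=v$ such that
\begin{equation}\label{eq:fail}
\sum_{i=1}^nt_{\nu_i}^*t_{\mu_i}t_{\mu_i}^*t_{\nu_i}
 \ge\varepsilon t_v.
\end{equation}
\item The functor $d$ is separating if and only if every
gauge-compatible $\Lambda$-family which satisfies~\eqref{eq:orth} and
has all $t_v\ne0$ maps onto $S$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If \eqref{eq:fail} holds, its left-hand side is an element of
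$L_t$ which is invertible in $t_vC^*(t)t_v$, so $t_v\in L_t$.
Conversely, if $t_v\in L_t$ then $\|t_v-\sum_ib_iD_i\|\le\frac12$ for
some $b_i$ and some $D_i=t_{\mu_i}^*t_{\nu_i}$ with
$\mu_i\perp\nu_i$. Multiplying on the right by $t_v$, we may assume
that each $s(\nu_i)=v$. In a faithful representation, every unit
vector $\zeta$ in the range of $t_v$ then satisfies
$\frac14\le\sum_i\|b_i\|^2\cdot\sum_i\|D_i\zeta\|^2$. This
gives~\eqref{eq:fail}.

(2) One direction is Theorem~\ref{thm:main}(3). For the other we use
ultrafilters, following Exel's idea as it is used in
\cite[Section~3]{BSV}. Suppose that $\mu,\nu$ have the same source
$v$ and the same degree, and that $\mu\lambda\ne\nu\lambda$ and
$\mu\lambda\not\perp\nu\lambda$ for all $\lambda\in v\Lambda$.
Lemma~\ref{lem:Swandering} gives $\phi$ with
$\phi(S_\mu^*S_\nu)=0<\phi(S_v)$, so $S_\mu\ne S_\nu$.

Let $\Omega_\lambda$ be the nonempty set of ultrafilters in the
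lattice of right ideals which contain $\lambda\Lambda$. The map
$R\mapsto\lambda R$ is an isomorphism between the lattices of right
ideals inside $s(\lambda)\Lambda$ and inside $\lambda\Lambda$, so it
induces a bijection $\Omega_{s(\lambda)}\to\Omega_\lambda$. These
bijections define a $\Lambda$-family $t$ on
$\ell^2(\bigcup_\lambda\Omega_\lambda)$ which
satisfies~\eqref{eq:orth} and has nonzero vertex projections. If
$R,R'\in\mathcal U\in\Omega_v$, then $\mu R\cap\nu R'$ contains the
nonempty set $\mu\lambda\Lambda\cap\nu\lambda\Lambda$ for any
$\lambda\in R\cap R'\cap v\Lambda$. By maximality
$\mu\mathcal U=\nu\mathcal U$. So $t_\mu=t_\nu$, and $t\otimes U$
does not map onto $S$.
\end{proof}

From now on $P$ is a submonoid of a group. A \emph{$P$-graph} is a
small category with a functor $d$ into $P$ such that each
factorisation of $d(\lambda)$ into two factors lifts uniquely to
$\lambda$. Such a category is cancellative, and distinct paths of the
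same degree have no common extension. A $k$-graph is an
$\NN^k$-graph. A \emph{Toeplitz family} is a $\Lambda$-family in
which $t_\mu^*t_\nu=0$ whenever $d(\mu)=d(\nu)$ and $\mu\ne\nu$.
These are the families which correspond to representations of the
product system over $P$ associated to $\Lambda$ (see \cite{RS}).

\begin{dfn}
A $P$-graph has \emph{property}~(C) if, among its gauge-compatible
Toeplitz families with all $t_v\ne0$, there is one onto which all the
others map.
\end{dfn}

\begin{lemma}\label{lem:C}
A $P$-graph has property~\textup{(C)} if and only if every Toeplitz
family with all $t_v\ne0$ satisfies~\eqref{eq:O}. The co-universal
family is then $S$.
\end{lemma}
\begin{proof}
The ``if'' direction is Theorem~\ref{thm:main}(3). If $t'$ is
co-universal then $S$ maps onto $t'$, so $t'$
satisfies~\eqref{eq:orth} and maps onto $S$. Hence $S$ is
co-universal. It remains to note that \eqref{eq:fail} holds for $t$
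if and only if it holds for $t\otimes U$.
\end{proof}

\begin{prop}\label{prop:monoids}
For a submonoid $P$ of a group the following are equivalent:
\begin{enumerate}
\item every injective gauge-compatible representation of every
product system over $P$ maps onto $S$;
\item every $P$-graph has property~\textup{(C)};
\item for all $p,q\in P$, either $p\in qP$ or $q\in pP$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume~(3), and let $\xi\in X_q$ avoid $pP$. If $q\in pP$ then
$\xi=0$. If $p=qn$, then
$\ip{z'}{\ip\xi yz}=\ip{\xi z'}{yz}=0$ for $y\in X_q$ and
$z,z'\in X_n$, so $t(\xi)^*t(yz)=t(\ip\xi yz)=0$. Thus all defects
vanish, which gives~(1). Likewise, if $\mu\perp\nu$ in a $P$-graph,
then one of the two paths has an initial segment with the degree of
the other and different from it. So $t_\mu^*t_\nu=0$ in every
Toeplitz family, which gives~(2).

Suppose that $p,q$ violate~(3). Let
$H=\{a\in P:p\in aP\text{ or }q\in aP\}$, so that
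$H\cap pP\cap qP=\emptyset$. The pairs $(a,an)\in H\times H$ with
$n\in P$ form a $P$-graph with $d(a,an)=n$, in which
$(e,p)\perp(e,q)$. The matrix units $\Theta_{a,an}$ on $\ell^2(H)$
form a Toeplitz family, and its defect
$D=\Theta_{e,p}^*\Theta_{e,q}$ satisfies $D^*D=\Theta_{q,q}$. So (2)
fails. The spaces $X_n=\overline{\operatorname{span}}_a\,\Theta_{a,an}$
form a product system over $P$ in which $\Theta_{e,q}$ avoids $pP$.
The same defect shows that (1) fails for the inclusion representation
tensored with $U$.
\end{proof}

A $k$-graph is \emph{locally convex} \cite{RSY} if, whenever $e,f$
are edges of different colours with $r(e)=r(f)$, the vertex $s(f)$
receives an edge of the colour of $e$. The next result assumes
neither row-finiteness nor finite alignment.

\begin{theorem}\label{thm:rank2}
Every locally convex $k$-graph has property~\textup{(C)}. A $2$-graph
has property~\textup{(C)} if and only if it is locally convex.
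\end{theorem}

Our counterexamples come from actions. Suppose that a $k$-graph acts
on a set $Y$ which is fibred over the vertices, with nonempty fibres.
Suppose also that, for each colour, the map $(g,y)\mapsto gy$ is
injective on composable pairs in which $g$ is an edge of that colour.
By induction the same is true for the paths of any fixed degree. So
the maps $y\mapsto\lambda y$ define a Toeplitz family on $\ell^2(Y)$
with all $t_v\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
Let $\Lambda$ be locally convex, let $t$ be a Toeplitz family with
all $t_v\ne0$, and let $\mu\perp\nu$. Choose $\lambda$ so that
$m=d(\mu)\wedge d(\nu\lambda)$ is maximal. We claim that $\mu$ and
$\nu\lambda$ have different initial segments of degree $m$. If not,
write $\mu=\kappa\mu'$ and $\nu\lambda=\kappa\nu'$ with
$d(\kappa)=m$. Since $\mu\perp\nu$, the path $\mu'$ contains an edge
of some colour $i$, and then $\nu'$ contains none. Applying local
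convexity along $\nu'$ shows that $s(\nu')$ receives an edge of
colour $i$. Appending it to $\lambda$ increases $m$, a contradiction.
So $t_\mu^*t_{\nu\lambda}=0$. Given pairs as in~\eqref{eq:fail},
successive extensions now give $\lambda\in v\Lambda$ with
$t_{\mu_i}^*t_{\nu_i}t_\lambda=0$ for all $i$. Since
$t_\lambda\ne0$, the inequality is impossible, and $\Lambda$ has
property~(C).

Now let $\Lambda$ be a $2$-graph which is not locally convex. Name
the colours so that there are a blue edge $e$ and a red edge $f$ with
$r(e)=r(f)$ such that $s(f)$ receives no blue edge. Call a path red
if it contains no blue edge. Every path in $s(f)\Lambda$ is red, so
$e\perp f$. Let $Y$ be the set of tuples $(\alpha_0,\dots,\alpha_n)$
of paths, with $n\ge0$, such that
\[
\alpha_i\in\Lambda s(e)\setminus\Lambda e\text{ for }i<n,\qquad
r(\alpha_i)=s(f)\text{ for }i>0.
\]
Place this tuple over $r(\alpha_0)$, and define by recursion on $n$
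\[
\lambda(\alpha_0,\dots,\alpha_n)=
\begin{cases}
(\beta f)(\alpha_1,\dots,\alpha_n)
 &\text{if $n\ge1$ and $\lambda\alpha_0=\beta e$,}\\
(\lambda\alpha_0,\alpha_1,\dots,\alpha_n)&\text{otherwise.}
\end{cases}
\]
Since $\lambda\alpha_0=\beta e$ implies
$\mu\lambda\alpha_0=(\mu\beta)e$, induction on $n$ shows that this is
an action.

Suppose that the first case occurs for an edge $\lambda=g$. Then
$\alpha_0$ is red, for otherwise its final blue edge would be $e$. So
$g$ is blue, $\beta$ is red, and the result is
$(\beta f\alpha_1,\alpha_2,\dots,\alpha_n)$, whose first entry is
red. From that entry we recover $\beta$ as the longest initial
segment whose source receives a blue edge. We then recover
$\alpha_1$, and finally $g$ and $\alpha_0$ by factorising $\beta e$.
In the second case $g$ and $\alpha_0$ are recovered directly by
factorisation, and for blue $g$ the first entry is not red. So the
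action is injective on the edges of each colour.

For each $y$ over $s(f)$ we have $fy=e\,(s(e),y)$. The resulting
Toeplitz family therefore satisfies $t_ft_f^*\le t_et_e^*$. So
$t_f^*t_et_e^*t_f=t_{s(f)}$, and \eqref{eq:O} fails.
\end{proof}

\section{Examples in rank three}

\begin{theorem}\label{thm:rank3}
From a finite presentation of a group $\Pi$ one can effectively
construct a $3$-graph, with four vertices and finitely many edges,
which is not locally convex and which has property~\textup{(C)} if
and only if $\Pi$ is trivial. Hence no algorithm decides whether a
finite $3$-graph has property~\textup{(C)}.
\end{theorem}

The second statement follows from the first and the Adian-Rabin
theorem that triviality of finitely presented groups is undecidable
\cite{Rab}. We encode $\Pi$ in a reversible machine, and then encode
the machine in factorisation rules.

\subsection{The machine}

After adding generators for inverses and for prefixes of relators, we
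may assume that $\Pi$ is presented as a monoid by a finite set $Z$ of
letters, including a letter $1$ which is set equal to the empty word,
and by finitely many relations $xy=x'y'$, including all $z1=1z$.
Adjoin two more letters $o$ and $c$. Two words of length two are
\emph{related} if they are equal, or are the two sides of a relation
of $\Pi$, or are the two sides of
\[
c1=1c\qquad\text{or}\qquad oc=11.
\]

A \emph{cell} consists of a letter and a \emph{lamp}. The lamp is
either off, or lit and showing $0$ or $1$. To \emph{switch} a lamp is
to interchange $0$ and $1$; a lamp which is off stays off. We write a
cell whose lamp is off as its letter, and call the cell $1$
\emph{blank}. A \emph{configuration} is a finite string of cells, one
of which, the \emph{head}, is marked with a sign $\pm$, and in which
no $o$ occurs at or to the right of the head. A \emph{tape} is such a
string indexed by $\ZZ$, with all but finitely many cells blank. A
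configuration determines a tape by placing its first cell at position
$0$ and padding with blanks.

A \emph{rule} is an unordered pair $\{\ell,\ell'\}$ of two-cell
configurations, with lamps omitted, which have related words and
opposite signs. The \emph{instructions} are the rules and one further
symbol $*$. Each instruction $\iota$ defines an involution
$\theta_\iota$ of the two-cell configurations. A rule interchanges
$\ell$ and $\ell'$, leaving the lamps in place. The instruction $*$
switches the lamp of the second cell if that cell is the head. All
other pairs of cells, including those with no head, are fixed.

On a tape there is at most one adjacent pair of cells on which
$\theta_\iota$ acts nontrivially. For a rule, this is because the
sign of the head determines which of $\ell,\ell'$ could occur, and
hence where. So $\iota$ defines an involution of the set of tapes,
which alters at most the head cell and one neighbour. A
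\emph{program} $\sigma=\iota_L\cdots\iota_1$ acts by composition, and
we write $\sigma^{-1}$ for the reversed program. The evolution of the
letters and the head does not depend on the lamps. A tape is
\emph{free} if programs can bring its head to every position.

\begin{lemma}\label{lem:machine}
\textup{(1)} If $\Pi$ is trivial and the configuration $W$ contains
at most $k$ letters $o$, then the tape of $Wc^k$ is free.

\textup{(2)} If $z\in Z$ is nontrivial in $\Pi$ and a tape contains
consecutive letters $ozc$, then no program alters the cells at or to
the left of this $o$.
\end{lemma}
\begin{proof}
(1) To the right of the last $o$, the head can move freely and can
apply any relation not involving $o$. Since $1$ commutes with every
letter there and the tape ends in blanks, it can also insert and
delete letters $1$. That part of the tape begins $wc$ with $w$ a word
in $Z$. As $\Pi$ is trivial, we can delete $w$ and then replace $oc$
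by $11$. After at most $k$ rounds no $o$ remains.

(2) Let the letters act on $\Pi^\NN$ as follows: a letter of $Z$
multiplies the first coordinate on the left, $c$ inserts the identity
as a new first coordinate, and $o$ deletes the first coordinate.
Related words act in the same way. Every sequence in the range of the
composite of the letters to the right of the given $o$ begins with
$z$. While this remains so, the letter following $o$ is not $c$, so
the pair that it forms with $o$ is related only to itself. The next
instruction therefore preserves $o$ and the composite, and leaves the
head to the right of $o$. The result follows by induction.
\end{proof}

\begin{lemma}\label{lem:switch}
Given finitely many free tapes and $p\in\ZZ$, there is a program
whose only effect on any tape is to switch the lamps in a finite set
of positions, this set being independent of the lamps, and such that
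for each given tape the set contains a position to the left of $p$.
\end{lemma}
\begin{proof}
The program $\rho^{-1}{*}\rho$ switches the lamp at the position to
which $\rho$ brings the head, and does nothing else. These programs
generate an abelian group $V$ of permutations of the tapes. For each
given tape, sending an element of $V$ to the set of positions left of
$p$ which it switches is a homomorphism into the group of finite sets
under symmetric difference. By freeness its kernel has infinite
index. No group is a union of finitely many subgroups of infinite
index \cite{Neu}, so some element of $V$ lies in none of the kernels.
\end{proof}

\subsection{The $3$-graph}

Consider the directed graph with vertices $u,h$ in which each cell
gives a loop at $u$, and each cell whose letter is not $o$ also gives
a loop at $h$ and two edges from $h$ to $u$, one for each sign. Its
paths with range $u$ and source $h$ are the configurations. Take its
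edges $x$ as red edges, and the pairs $(x,\iota)$, with $\iota$ an
instruction, as blue edges. The rules
\[
(x,\iota)\,y=x'\,(y',\iota),\qquad\text{where }x'y'=\theta_\iota(xy),
\]
give a range- and source-preserving bijection between blue-red and
red-blue paths, and so define a $2$-graph $\Gamma$
\cite[Section~6]{KP}.

We identify strings of cells with red paths, and think of
$(x,\iota)$ as the cell $x$ carrying a \emph{token} $\iota$. Two
factorisations of a path into edges then differ by a sequence of
moves, in each of which a token $\iota$ steps to an adjacent
unoccupied cell and $\theta_\iota$ is applied to the two cells. A
token travelling in one direction acts nontrivially at most once.
Write $\beta_\sigma$ and $\gamma_\sigma$ for the blue paths, at $u$
and at $h$, whose cells are blank and whose tokens spell $\sigma$.
Sweeping the tokens to the right one at a time gives
\begin{equation}\label{eq:sweep}
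\beta_\sigma W1^L=1^L\sigma(W)\gamma_\sigma
\end{equation}
whenever $\sigma$ has length $L$ and the head of the configuration
$W$ is more than $L$ cells from both ends.

The string of cells of a path $\alpha\in u\Gamma u$ does not depend
on its factorisation. For $j\in\{0,1\}$, let $\alpha\cdot j$ be the
value of the leftmost lit lamp of $\alpha$, or $j$ if there is none.
This is an action of the monoid $u\Gamma u$. Let $\Lambda$ consist of
$\Gamma$ together with, for $\alpha\in u\Gamma u$ and $j\in\{0,1\}$,
\begin{itemize}
\item a path $[\alpha,j]$ from a new vertex $j$ to the new vertex
$\alpha\cdot j$, of degree $(d(\alpha),0)$, and
\item a path $\alpha g_j$ from $j$ to $u$, of degree $(d(\alpha),1)$.
\end{itemize}
Paths in $\Gamma$ have third degree $0$, and composition is given by
\[
[\beta,\alpha\cdot j][\alpha,j]=[\beta\alpha,j],\qquad
\beta(\alpha g_j)=(\beta\alpha)g_j
 =(\beta g_{\alpha\cdot j})[\alpha,j].
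\]
Factorisations of the new paths with prescribed degrees correspond to
factorisations in $u\Gamma u$, so $\Lambda$ is a $3$-graph. Its only
edges of the third colour, green, are $g_0$ and $g_1$. Each vertex
receives blue and red edges. Since $h$ receives no green edge,
$\Lambda$ is not locally convex.

\begin{lemma}\label{lem:no}
If $\Pi$ is nontrivial then $\Lambda$ does not have
property~\textup{(C)}.
\end{lemma}
\begin{proof}
Choose $z\in Z$ nontrivial in $\Pi$. Let $W$ be a configuration with
letters $ozc$ whose first lamp shows $0$, and put
\[
Y_j=\{\alpha W\lambda:\alpha\in u\Gamma u,\ \lambda\in h\Gamma h,\
\alpha\cdot0=j\}.
\]
By Lemma~\ref{lem:machine}(2), the leftmost lit lamp in every
factorisation of an element of $Y_j$ shows $j$. So $Y_0$ and $Y_1$
are disjoint. They are nonempty, and
$\alpha Y_j\subset Y_{\alpha\cdot j}$. Place a copy
$Y_j'=\{y':y\in Y_j\}$ over the vertex $j$. Let $\Lambda$ act on
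$\Gamma h\sqcup Y_0'\sqcup Y_1'$ by left multiplication on $\Gamma h$
and by
\[
[\alpha,j]\,y'=(\alpha y)',\qquad(\alpha g_j)\,y'=\alpha y.
\]
Unique factorisation and the disjointness of $Y_0$ and $Y_1$ show
that this action is injective on the edges of each colour. Since
$W\Gamma\subset Y_0$, the resulting Toeplitz family satisfies
$t_W^*t_{g_0}t_{g_0}^*t_W=t_h$. As $g_0\perp W$, it
fails~\eqref{eq:O}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
By Lemmas~\ref{lem:C} and~\ref{lem:no}, it remains to suppose that
$\Pi$ is trivial and that a Toeplitz family $t$ with nonzero vertex
projections satisfies~\eqref{eq:fail}, and to reach a contradiction.

For $\kappa\in u\Gamma h$ put
$q_j(\kappa)=t_\kappa^*t_{g_j}t_{g_j}^*t_\kappa$ and
$q(\kappa)=q_0(\kappa)+q_1(\kappa)$, so that $q(\kappa)\le t_h$. For
$\alpha\in u\Gamma u$, the range projections of $t_{\alpha g_0}$ and
$t_{\alpha g_1}$ are orthogonal, and
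$\alpha g_i\in g_{\alpha\cdot i}\Lambda$. Hence
\begin{equation}\label{eq:push}
\sum_{i:\,\alpha\cdot i=j}q_i(\kappa)\le q_j(\alpha\kappa),
\qquad\text{and so}\qquad q(\kappa)\le q(\alpha\kappa).
\end{equation}

\smallskip\noindent\textsc{Step 1.} (\emph{Reduce to the elements
$q(\kappa)$.}) Compressing \eqref{eq:fail} by $t_\lambda$ replaces
each $\nu_i$ by $\nu_i\lambda$. So we may assume that $v\ne u$, and
that the blue and red degrees of $\nu_i$ are at least those of
$\mu_i$. The $i$th term vanishes if $d(\mu_i)\le d(\nu_i)$ or
$r(\mu_i)\ne r(\nu_i)$. Discard such terms; at least one term remains
because $t_v\ne0$. In the remaining terms $\mu_i$ lies in some
$g_j\Lambda$, and $\nu_i\in u\Gamma h$. Thus $v=h$ and
\begin{equation}\label{eq:lower}
\sum_{i=1}^nq(\nu_i)\ge\varepsilon t_h.
\end{equation}
After appending a power of $c$, Lemma~\ref{lem:machine}(1) lets us
assume that the cells of a factorisation of each $\nu_i$ give a free
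tape.

\smallskip\noindent\textsc{Step 2.} (\emph{Assign masses to tapes.})
Let $V$ be the isometry in $t_hC^*(t)t_h$ given by the blank red loop
at $h$. Let $\mathcal S$ be the set of states of this corner which
are invariant under $b\mapsto V^*bV$. Taking Ces\`aro averages shows
that $\mathcal S$ is nonempty. Since $t_{\gamma_\sigma}$ commutes
with $V$, the state
$\phi^\sigma=\phi(t_{\gamma_\sigma}^*\,\cdot\,t_{\gamma_\sigma})$
belongs to $\mathcal S$ whenever $\phi$ does, and
$(\phi^\sigma)^\tau=\phi^{\tau\sigma}$.

A \emph{segment} of a tape $\omega$ is a finite interval of it which
contains the head and all non-blank cells. For $\phi\in\mathcal S$,
the number $\phi(q_j(W))$ increases with the segment $W$, by
invariance and~\eqref{eq:push}. Let $m_j(\phi,\omega)$ be its limit,
and put $m=m_0+m_1$, so that $m\le1$. For large segments,
\eqref{eq:push} and~\eqref{eq:sweep} give
\[
\phi(q_j(W))\le\phi(q_j(\beta_\sigma W1^L))
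 =\phi^\sigma(q_j(1^L\sigma(W))).
\]
Hence
\begin{equation}\label{eq:mass}
m_j(\phi,\omega)\le m_j(\phi^\sigma,\sigma\omega).
\end{equation}

We claim that for each $i$ there are a configuration $W_i$ with free
tape, and a program $\tau_i$ which fixes every tape, such that
\begin{equation}\label{eq:red}
\phi(q(\nu_i))\le\phi^{\tau_i}(q(W_i))
\quad\text{for all }\phi\in\mathcal S.
\end{equation}
For $N$ large, moving the tokens of $\nu_i$ to the far left gives
$1^N\nu_i1^N=\beta_\rho W$, where $W$ has a free tape and its head is
far from both ends. Put $\tau_i=\rho^{-1}\rho$, let $L$ be its
length, and put $W_i=1^LW$. Then \eqref{eq:push}
and~\eqref{eq:sweep} give
\[
\phi(q(\nu_i))\le\phi(q(\beta_\rho W))
 \le\phi(q(\beta_{\tau_i}W1^L))=\phi^{\tau_i}(q(W_i)).
\]

\smallskip\noindent\textsc{Step 3.} (\emph{Increase the total mass by
$\varepsilon/n$.}) Let $\mathcal W$ be the finite set of
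configurations obtained from the $W_i$ by changing lamps. For
$W\in\mathcal W$, let $\Omega(W)$ be the set of tapes which agree
with the tape of $W$ except for lamps at negative positions. All
these tapes are free. Put
\[
M=\sup\Big\{\sum_{W\in\mathcal W}m(\phi,\omega_W):
\phi\in\mathcal S,\ \omega_W\in\Omega(W)\Big\}\le|\mathcal W|.
\]
Choose $\phi$, tapes $\omega_W\in\Omega(W)$, and segments $U_W$ of
them, all beginning at the same position $p\le0$, such that
$\sum_W\phi(q(U_W))>M-\varepsilon/n$. Let $\sigma$ be the program
which Lemma~\ref{lem:switch} provides for these tapes and $p$.

For each $W$, pick a position to the left of $p$ which $\sigma$
switches on $\omega_W$, and light the lamp there with value $0$. Call
the result $\omega_W'$. By~\eqref{eq:push},
\[
m_0(\phi,\omega_W')\ge\phi(q(U_W)).
\]
Since the switched positions do not depend on the lamps, there is an
involution $\pi$ of $\mathcal W$ with
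$\sigma\omega_W'\in\Omega(\pi(W))$. The leftmost lit lamp of
$\sigma\omega_W'$ is at a negative position and shows $1$.

By~\eqref{eq:lower} there exists $i$ with
$\phi^\sigma(q(\nu_i))\ge\varepsilon/n$. Put
$\phi'=\phi^{\tau_i\sigma}$. As $\tau_i$ fixes every tape,
\eqref{eq:mass} gives
\[
m_0(\phi',\sigma\omega_W')\ge\phi(q(U_W))
\quad\text{for all }W\in\mathcal W.
\]
For the $W$ with $\pi(W)=W_i$, the lamp showing $1$ gives, by
\eqref{eq:push} and~\eqref{eq:red},
\[
m_1(\phi',\sigma\omega_W')\ge\phi'(q(W_i))\ge\varepsilon/n.
\]
Adding these inequalities, $\sum_Wm(\phi',\sigma\omega_W')>M$. Since
$\pi$ is a bijection, this contradicts the definition of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} K.~A. Brix, C. Bruce and A. Dor-On, \emph{Normal
coactions extend to the $C^*$-envelope}, arXiv:2309.04817.

\bibitem{BSV} N. Brownlowe, A. Sims and S.~T. Vittadello,
\emph{Co-universal $C^*$-algebras associated to generalised graphs},
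Israel J. Math. \textbf{193} (2013), 399--440.

\bibitem{CLSV} T.~M. Carlsen, N.~S. Larsen, A. Sims and S.~T.
Vittadello, \emph{Co-universal algebras associated to product
systems, and gauge-invariant uniqueness theorems}, Proc. Lond. Math.
Soc. (3) \textbf{103} (2011), 563--600.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DKKLL} A. Dor-On, E.~T.~A. Kakariadis, E. Katsoulis, M. Laca
and X. Li, \emph{$C^*$-envelopes for operator algebras with a
coaction and co-universal $C^*$-algebras for product systems}, Adv.
Math. \textbf{400} (2022), 108286.

\bibitem{DK} A. Dor-On and E. Katsoulis, \emph{Tensor algebras of
product systems and their $C^*$-envelopes}, arXiv:1801.07296.

\bibitem{Exel} R. Exel, \emph{Amenability for Fell bundles}, J. Reine
Angew. Math. \textbf{492} (1997), 41--73.

\bibitem{Fow} N.~J. Fowler, \emph{Discrete product systems of Hilbert
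bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Hub} R. Huben, \emph{Gauge-invariant uniqueness and
reductions of ordered groups}, arXiv:2103.08792.

\bibitem{HKLQ} R. Huben, S. Kaliszewski, N.~S. Larsen and J. Quigg,
\emph{Gauge-invariant uniqueness theorems for $P$-graphs},
arXiv:2211.16407.

\bibitem{Kak} E.~T.~A. Kakariadis, \emph{Product systems and their
representations: an approach using Fock spaces and Fell bundles},
arXiv:2110.09740.

\bibitem{Kat} T. Katsura, \emph{Ideal structure of $C^*$-algebras
associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230}
(2007), 107--145.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph
$C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable
subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Qui} J. Quigg, \emph{Discrete $C^*$-coactions and
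$C^*$-algebraic bundles}, J. Austral. Math. Soc. Ser. A \textbf{60}
(1996), 204--221.

\bibitem{Rab} M.~O. Rabin, \emph{Recursive unsolvability of group
theoretic problems}, Ann. of Math. (2) \textbf{67} (1958), 172--194.

\bibitem{RS} I. Raeburn and A. Sims, \emph{Product systems of graphs
and the Toeplitz algebras of higher-rank graphs}, J. Operator Theory
\textbf{53} (2005), 399--429.

\bibitem{RSY} I. Raeburn, A. Sims and T. Yeend, \emph{Higher-rank
graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. (2)
\textbf{46} (2003), 99--115.

\bibitem{Seh1} C.~F. Sehnem, \emph{On $C^*$-algebras associated to
product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{Seh2} C.~F. Sehnem, \emph{$C^*$-envelopes of tensor algebras
of product systems}, arXiv:2110.08734.

\bibitem{Sta} C. Starling, \emph{Uniqueness theorems for
combinatorial $C^*$-algebras}, arXiv:2604.21116.

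\end{thebibliography}

\end{document}
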